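\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Eclub}{\mathrel{E^\kappa_{\omega\text{-club}}}}

\title{A short proof of the reducibility of classifiable theories to unsuperstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyttinen and Moreno proved that, for inaccessible $\kappa$, the isomorphism relation of a classifiable theory $T$ is continuously reducible to that of a stable theory $T'$ with OCP. We give a short proof, based on translations in an ordered abelian group and a counting argument. The proof only needs $T'$ to be unsuperstable.
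\end{abstract}

\section{Introduction}

Friedman, Hyttinen and Kulikov \cite{FHK} proposed to compare countable complete theories through the Borel reducibility of their isomorphism relations $\cong_T$ on models with universe $\kappa$. They asked whether every classifiable theory (superstable, without DOP and without OTOP) lies below every non-classifiable one.

In \cite{HM}, Hyttinen and Moreno showed that $\cong_T$ is continuously reducible to $\cong_{T'}$ when $\kappa$ is inaccessible, $T$ is classifiable, and $T'$ is stable with the orthogonal chain property (OCP). They first use Ehrenfeucht-Fra\"iss\'e games to reduce $\cong_T$ to equality on an $\omega$-club. They then code functions by coloured trees, and build isomorphisms between the trees by a transfinite back-and-forth construction. Finally they form primary models over the trees and recover the colours as dimensions of types.

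In \cite{HKM17}, OCP was weakened to strict stability under a diamond principle. For successor cardinals satisfying suitable arithmetic assumptions, Moreno treated all unsuperstable $T'$ in \cite{Mo1} and all non-classifiable $T'$ in \cite{Mo2}. These arguments also use diamond, and \cite{Mo2} leaves the inaccessible case open. For inaccessible $\kappa$, Feldman and Moreno \cite{FM} obtained the reduction when $T$ has fewer than $\kappa$ models of power $\kappa$ and $T'$ is unstable or superstable non-classifiable. They also record Mennuni's observation that strictly stable theories of modules do not have OCP.

In this paper we give a short proof of the theorem of Hyttinen and Moreno (Corollary \ref{cor:ocp}). There are two simplifications. First, the labels of our trees include an element of an ordered abelian group, and the isomorphisms we need are translations given by an explicit formula. As translations preserve order, we can use ordinary Ehrenfeucht-Mostowski models. Second, we never recover colours from a model. At a suitable $\delta<\kappa$ there are $2^{2^\delta}$ sets of branches, but an isomorphism has only $2^\delta$ possible restrictions to the finite sequences from $\delta$. So we can choose in advance sets of branches that no isomorphism confuses. No primary models, orthogonality or dimensions enter the construction, and it works for every unsuperstable $T'$ (Corollary \ref{cor:main}). As far as we know, this generality is new for inaccessible $\kappa$. We bypass, and do not reprove, the intermediate result of \cite{HM} that codes arbitrary functions in $\kappa^\kappa$. Functions with $f(\delta)<2^\delta$ are enough.

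We quote two theorems of Shelah, Facts \ref{fact:class} and \ref{fact:em}; the first is used in the same way in \cite{HM}. Several ideas are also borrowed. The plan of Section 2 is that of \cite[Section 2]{HM}, with Fodor's lemma in place of the games. Trees that contain all bounded modifications of a colouring come from Hyttinen and Kulikov \cite{HK}. Ehrenfeucht-Mostowski models over ordered trees were used for such reductions in \cite{Mo1}. Lemma \ref{lem:trans}(a) resembles the familiar uniformization of ladder systems on a non-stationary set, and counting sets of branches against maps is a device of \cite[Chapter VIII]{Sh}.

Throughout, $\kappa$ is strongly inaccessible and theories are complete, in a countable relational vocabulary. The basic open sets of $\kappa^\kappa$ are the sets $\{x\mid \zeta\subset x\}$ with $\zeta\in\kappa^{<\kappa}$. For equivalence relations, $E_1\leq_c E_2$ means that there is a continuous $F$ such that $x\mathrel{E_1}y\Leftrightarrow F(x)\mathrel{E_2}F(y)$. Such an $F$ is in particular a Borel reduction. An $\omega$-club is an unbounded subset of $\kappa$ closed under suprema of increasing $\omega$-sequences. The $\omega$-clubs are stationary and closed under finite intersections. We write $f\Eclub g$ if $f$ and $g$ agree on an $\omega$-club. Let $S$ be the $\omega$-club of uncountable strong limit cardinals of cofinality $\omega$ below $\kappa$, and let
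$$P=\{f\in\kappa^\kappa\mid f(\delta)<2^\delta\text{ for all }\delta\in S\}.$$

\section{Classifiable Theories}

We use the usual coding of structures. Every atomic statement about elements of $\kappa$ has its own coordinate, and it is true in the structure $\A_x$ coded by $x\in\kappa^\kappa$ when $x$ is non-zero at that coordinate. We put $x\cong_T y$ if $\A_x$ and $\A_y$ are isomorphic models of $T$, or if neither is a model of $T$.

\begin{fact}[Shelah {\cite[Chapter XIII, \S1]{Sh}}]\label{fact:class}
If $T$ is classifiable, then any two $L_{\infty\kappa}$-equivalent models of $T$ of power $\kappa$ are isomorphic.
\end{fact}

\begin{definition}
Let $\A$ and $\B$ be structures whose universe is a limit ordinal $\delta$. An isomorphism $\sigma:\A\to\B$ is \emph{bounded} if $\sigma[\beta]$ and $\sigma^{-1}[\beta]$ are bounded in $\delta$ for all $\beta<\delta$. We write $\A\approx\B$ if there is a bounded isomorphism.
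\end{definition}

Bounded isomorphisms are closed under composition and inverses, so $\approx$ is an equivalence relation.

\begin{lemma}\label{lem:fodor}
Let $\A$ and $\B$ be models of a classifiable theory, with universe $\kappa$. If $\A\cong\B$, then $\A\rest\delta\approx\B\rest\delta$ for club many $\delta$. If $\A\rest\delta\approx\B\rest\delta$ for stationarily many $\delta$, then $\A\cong\B$.
\end{lemma}

\begin{proof}
An isomorphism $\sigma:\A\to\B$ restricts to a bounded isomorphism at every limit ordinal closed under $\beta\mapsto\sup(\sigma[\beta]\cup\sigma^{-1}[\beta])$. This gives the first claim.

For the second, fix a bounded isomorphism $\sigma_\delta:\A\rest\delta\to\B\rest\delta$ for each $\delta$ in a stationary set. Let $Q$ be the set of functions $r$ such that $r\subseteq\sigma_\delta$ for stationarily many $\delta$. Its members are partial isomorphisms, and $\emptyset\in Q$. Let $r\in Q$ and $\beta<\kappa$. By Fodor's lemma there is $\gamma<\kappa$ such that, for stationarily many $\delta$,
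$$r\subseteq\sigma_\delta\quad\text{and}\quad\beta\cup\sigma_\delta[\beta]\cup\sigma_\delta^{-1}[\beta]\subseteq\gamma .$$
Since $\gamma\times\gamma$ has fewer than $\kappa$ subsets, $\sigma_\delta\cap(\gamma\times\gamma)$ has the same value $r'$ for stationarily many of these $\delta$. Then $r\cup r'\in Q$, and its domain and range include $\beta$. Thus $Q$ is a back-and-forth system showing that $\A$ and $\B$ are $L_{\infty\kappa}$-equivalent, and Fact \ref{fact:class} applies.
\end{proof}

\begin{theorem}\label{thm:class}
If $T$ is classifiable, there is a continuous map $x\mapsto f_x$ from $\kappa^\kappa$ to $P$ such that $x\cong_T y$ if and only if $f_x\Eclub f_y$.
\end{theorem}

\begin{proof}
For $\delta\in S$, number the $\approx$-classes of structures with universe $\delta$ by distinct non-zero ordinals below $2^\delta$. If $\delta\in S$ and $\A_x\rest\delta\models T$, let $f_x(\delta)$ be the number of the class of $\A_x\rest\delta$. Otherwise let $f_x(\delta)=0$. The map is continuous, since $f_x\rest\gamma$ depends only on $\A_x\rest\gamma$, and hence on a bounded part of $x$.

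We have $\A_x\rest\delta\prec\A_x$ for club many $\delta$. So $f_x$ is non-zero on an $\omega$-club if $\A_x\models T$, and it is zero on a club otherwise. This proves the equivalence when one of $\A_x,\A_y$ is not a model of $T$. When both are models, it follows from Lemma \ref{lem:fodor}.
\end{proof}

\section{Ordered Trees}

In this section we attach a tree to every set of ladders. A \emph{ladder} is a strictly increasing function $\ell:\omega\to\kappa$. Let $\Lambda$ be the set of ladders. Let $\Lambda_\delta$, $\Lambda_{<\delta}$ and $\Lambda_{\leq\delta}$ consist of the ladders whose supremum is $\delta$, less than $\delta$, and at most $\delta$, respectively. For $X\subseteq\Lambda$, let $\chi_X:\Lambda\to\{0,1\}$ be the characteristic function of $X$.

Let $H$ be the additive group of all $h:\Lambda\to\mathbb{Z}$ with support of power less than $\kappa$. Order $H$ lexicographically, using a fixed well-ordering of $\Lambda$. This order is invariant under translations. Let $K=\kappa\times H$, again ordered lexicographically.

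We regard the tree $K^{\leq\omega}$ as a structure with the initial segment relation, the meet function, the lexicographic order, and a predicate for each level $n\leq\omega$. It has power $\kappa$. We identify $\alpha<\kappa$ with $(\alpha,0)\in K$, so that $\kappa^{\leq\omega}\subseteq K^{\leq\omega}$. A branch of the form $\eta=((\ell(n),h_n))_{n<\omega}$, with $\ell\in\Lambda$, is said to \emph{lie over} $\ell$.

\begin{definition}
For $X\subseteq\Lambda$, the tree $I_X$ consists of $K^{<\omega}$ and all branches $((\ell(n),h_n))_{n<\omega}$ such that $\ell\in\Lambda$ and
$$h_n(\ell)=\chi_X(\ell)\quad\text{for all but finitely many }n.$$
\end{definition}

Notice that the ladder $\ell$ itself belongs to $I_X$ if and only if $\ell\notin X$.

Every sequence $(k_\alpha)_{\alpha<\kappa}$ in $H$ defines an order automorphism of $K$,
$$\tau(\alpha,h)=(\alpha,h+k_\alpha),$$
which we call a \emph{translation}. Applied coordinatewise, it is an automorphism of $K^{\leq\omega}$ that leaves first coordinates unchanged. Let $X,Y\subseteq\Lambda$ and let $\eta$ lie over $\ell$. By the definition of the trees, we have $\eta\in I_X\Leftrightarrow\tau(\eta)\in I_Y$ provided that
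\begin{equation}\label{eq:shift}
k_{\ell(n)}(\ell)=\chi_Y(\ell)-\chi_X(\ell)\quad\text{for all but finitely many }n.
\end{equation}

\begin{lemma}\label{lem:trans}
Let $X,Y\subseteq\Lambda$.
\begin{itemize}
\item[(a)] If $X\cap\Lambda_\delta=Y\cap\Lambda_\delta$ for all $\delta$ in an $\omega$-club $C$, then some translation maps $I_X$ onto $I_Y$.
\item[(b)] If $X\cap\Lambda_{\leq\delta}=Y\cap\Lambda_{\leq\delta}$ and $u\subseteq I_X$ is finite, then some translation fixes $\delta\times H$ pointwise and maps $u$ into $I_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\gamma<\kappa$, let $d_\gamma\in H$ agree with $\chi_Y-\chi_X$ on $\Lambda_{\leq\gamma}$ and vanish elsewhere.

(a) Put $k_\alpha=d_{\min(C\setminus\alpha)}$. We check (\ref{eq:shift}) for every ladder $\ell$. Let $\delta=\sup\ell$. If $\delta\in C$, both sides are $0$. If $\delta\notin C$, then $C\cap\delta$ is bounded in $\delta$. So $\min(C\setminus\ell(n))>\delta$ for all large $n$, and (\ref{eq:shift}) holds.

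(b) Choose $\gamma<\kappa$ so that every branch in $u$ lies over a ladder in $\Lambda_{\leq\gamma}$. Put $k_\alpha=0$ for $\alpha<\delta$ and $k_\alpha=d_\gamma$ for $\alpha\geq\delta$. We check (\ref{eq:shift}) for $\ell\in\Lambda_{\leq\gamma}$. If $\sup\ell\leq\delta$, both sides are $0$. Otherwise $k_{\ell(n)}=d_\gamma$ for all large $n$, and (\ref{eq:shift}) holds.
\end{proof}

\section{Unsuperstable Theories}

Fix an unsuperstable theory $T'$, stable or not. The following is the standard existence theorem for Ehrenfeucht-Mostowski models over trees with $\omega+1$ levels. It holds for any linear order $K$, and we apply it to the order of Section 3.

\begin{fact}[Shelah {\cite[Chapter VII, \S3]{Sh}}; see also {\cite[\S1]{ShE}}]\label{fact:em}
There are a model $N\models T'$, an expansion $N^*$ of $N$ to a countable vocabulary with Skolem functions, formulas $\varphi_n(v,w_n)$, $n<\omega$, in the vocabulary of $T'$, and finite tuples $a_s$, $s\in K^{\leq\omega}$, which generate $N^*$, such that:
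\begin{itemize}
\item[(i)] for $\eta\in K^\omega$ and $s\in K^n$, $N\models\varphi_n(a_\eta,a_s)$ if and only if $s=\eta\rest n$;
\item[(ii)] the type of $(a_{s_1},\dots,a_{s_m})$ in $N^*$ depends only on the quantifier-free type of $(s_1,\dots,s_m)$ in $K^{\leq\omega}$.
\end{itemize}
\end{fact}

For $J\subseteq K^{\leq\omega}$, let $N(J)\preceq N$ be the Skolem hull of the tuples $a_s$, $s\in J$, in the vocabulary of $T'$. By (ii), every translation $\tau$ induces an automorphism of $N^*$ sending $a_s$ to $a_{\tau(s)}$, and hence $N(J)$ onto $N(\tau[J])$. For $X\subseteq\Lambda$ put
$$M_X=N(I_X).$$
By (i) the tuples $a_s$, $s\in K^1$, are distinct, so $|M_X|=|N|=\kappa$.

Fix an enumeration $\{b_i\mid i<\kappa\}$ of $N$, and put
$$B_\delta=\{b_i\mid i<\delta\}\cap N\big((\delta\times H)^{\leq\omega}\big).$$
The sets $B_\delta$ increase with $\delta$, their union is $N$, and $|B_\delta|\leq|\delta|$.

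\begin{definition}
Let $\delta\in S$. A \emph{$\delta$-array} is a function $e$ assigning to each $s\in\delta^{<\omega}$ a tuple $e(s)$ from $N$ of the same length as $a_s$. It is \emph{small} if all these tuples are from $B_\delta$. For $\ell\in\Lambda_\delta$ put
$$p(\ell,e)=\{\varphi_n(v,e(\ell\rest n))\mid n<\omega\}\cup\{\neg\varphi_n(v,e(s))\mid n<\omega,\ s\in\delta^n,\ s\neq\ell\rest n\}.$$
For $X\subseteq\Lambda$, let $O(X,e)$ be the set of $\ell\in\Lambda_\delta$ such that no tuple from $M_X$ satisfies $p(\ell,e)$ in $N$. We write $e_\delta$ for the $\delta$-array $s\mapsto a_s$.
\end{definition}

The array $e_\delta$ reads off the part of $X$ at $\delta$, and no small $\delta$-array can see the part of $X$ above $\delta$.

\begin{lemma}\label{lem:omit}
Let $\delta\in S$ and $X\subseteq\Lambda$.
\begin{itemize}
\item[(a)] $O(X,e_\delta)=X\cap\Lambda_\delta$.
\item[(b)] $O(X,e)=O(X\cap\Lambda_{\leq\delta},e)$ for every small $\delta$-array $e$.
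\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell\in\Lambda_\delta$. If $\ell\notin X$, then $\ell\in I_X$, and $a_\ell$ satisfies $p(\ell,e_\delta)$ by (i).

Suppose that $\ell\in X$, so $\ell\notin I_X$. Let $c$ be a tuple from $M_X$, say from $N(u)$ with $u\subseteq I_X$ finite. Choose $m$ so that no member of $u$ extends $\ell\rest m$. Any two $s,s'\in\delta^{m+1}$ extending $\ell\rest m$ have the same quantifier-free type over $u$. So by (ii),
$$N\models\varphi_{m+1}(c,a_s)\leftrightarrow\varphi_{m+1}(c,a_{s'}).$$
Taking $s=\ell\rest(m+1)$ and $s'\neq s$, we see that $c$ does not satisfy $p(\ell,e_\delta)$.

(b) Suppose that $X$ and $Y$ agree on $\Lambda_{\leq\delta}$, and let $c$ be a tuple from $M_X$. By Lemma \ref{lem:trans}(b), some automorphism of $N$ fixes $B_\delta$ pointwise and moves $c$ into $M_Y$. The same holds with $X$ and $Y$ interchanged. Hence $M_X$ and $M_Y$ realize the same types over $B_\delta$, and $O(X,e)=O(Y,e)$.
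\end{proof}

Now we choose the sets of ladders that will code the values of a function.

\begin{lemma}\label{lem:count}
For every $\delta\in S$ there are sets $Z^\delta_i\subseteq\Lambda_\delta$, $i<2^\delta$, such that
$$Z^\delta_i\neq O(W\cup Z^\delta_j,e)$$
whenever $j<i$, $W\subseteq\Lambda_{<\delta}$, and $e$ is a small $\delta$-array.
\end{lemma}

\begin{proof}
As $\delta$ is a strong limit of cofinality $\omega$, we have $|\Lambda_{<\delta}|\leq\delta$ and $|\Lambda_\delta|=\delta^{\aleph_0}=2^\delta$. There are at most $\delta^\delta=2^\delta$ small $\delta$-arrays. Choose the sets by recursion on $i$. At step $i$ there are at most $2^\delta$ triples $(j,W,e)$, and each excludes one of the $2^{2^\delta}$ subsets of $\Lambda_\delta$. So a choice is possible.
\end{proof}

For $f\in P$ put $X_f=\bigcup_{\delta\in S}Z^\delta_{f(\delta)}$ and $M^f=M_{X_f}$.

\begin{theorem}\label{thm:iso}
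For $f,g\in P$, the models $M^f$ and $M^g$ are isomorphic if and only if $f\Eclub g$.
\end{theorem}

\begin{proof}
If $f$ and $g$ agree on an $\omega$-club, Lemma \ref{lem:trans}(a) gives a translation mapping $I_{X_f}$ onto $I_{X_g}$. It induces an isomorphism from $M^f$ to $M^g$.

Conversely, let $\pi:M^f\to M^g$ be an isomorphism. For $s\in\kappa^{<\omega}$ the tuple $a_s$ lies in both models. Choose $\beta(s)<\kappa$ so that $\pi(a_s)$ and $\pi^{-1}(a_s)$ are from $B_{\beta(s)}$. The $\delta\in S$ such that $\beta(s)<\delta$ for all $s\in\delta^{<\omega}$ form an $\omega$-club. For such $\delta$ the array $\pi\circ e_\delta$ is small, and
$$Z^\delta_{f(\delta)}=O(X_f,e_\delta)=O(X_g,\pi\circ e_\delta)=O\big((X_g\cap\Lambda_{<\delta})\cup Z^\delta_{g(\delta)},\ \pi\circ e_\delta\big).$$
The outer equalities are the two parts of Lemma \ref{lem:omit}. The middle one holds because $\pi$ is an isomorphism between elementary submodels of $N$. By Lemma \ref{lem:count}, $f(\delta)\leq g(\delta)$. The same argument with $\pi^{-1}$ gives $g(\delta)\leq f(\delta)$.
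\end{proof}

\begin{lemma}\label{lem:cont}
There is a continuous $G:P\to\kappa^\kappa$ such that $\A_{G(f)}\cong M^f$ for all $f\in P$.
\end{lemma}

\begin{proof}
Fix a list, of order type $\kappa$, of all expressions $t(a_{s_1},\dots,a_{s_m})$, where $t$ is a term of $N^*$ and $s_1,\dots,s_m\in K^{\leq\omega}$. Given $f$, keep the expressions with $s_1,\dots,s_m\in I_{X_f}$, evaluate them in $N^*$, and delete repetitions. This enumerates $M^f$ in order type $\kappa$, and so gives a copy of $M^f$ with universe $\kappa$. Let $G(f)$ be the code of this copy that has value $1$ at the coordinates of true atomic statements and $0$ elsewhere.

Let $\xi<\kappa$. The first $\xi$ elements of the enumeration come from a proper initial segment of the list. Whether a given expression is kept depends on finitely many values of $f$. Hence there is $\gamma<\kappa$ such that every $g\in P$ with $g\rest\gamma=f\rest\gamma$ yields the same first $\xi$ elements of $N$. For such $g$ we have $\A_{G(g)}\rest\xi=\A_{G(f)}\rest\xi$. A bounded set of coordinates of a code mentions only boundedly many ordinals, so $G$ is continuous.
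\end{proof}

\begin{corollary}\label{cor:main}
Let $\kappa$ be inaccessible. If $T$ is classifiable and $T'$ is unsuperstable, then ${\cong_T}\leq_c{\cong_{T'}}$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:class} and \ref{thm:iso} and Lemma \ref{lem:cont}, $x\mapsto G(f_x)$ is a continuous reduction.
\end{proof}

\section{The Orthogonal Chain Property}

It remains to see that the theories considered in \cite{HM} are unsuperstable. This is observed there, and we include the argument. For stable $T'$, let $\lambda_r(T')$ be the first regular cardinal that is not below the least stability cardinal of $T'$.

\begin{definition}[{\cite[Definition 5.4]{HM}}]
A stable theory $T'$ has \emph{OCP} if there are an increasing chain $(\A_i)_{i<\omega}$ of $\lambda_r(T')$-saturated models of power $\lambda_r(T')$ and a non-algebraic complete type $p$ over $\bigcup_{i<\omega}\A_i$ that is orthogonal to every $\A_i$.
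\end{definition}

\begin{corollary}[Hyttinen--Moreno]\label{cor:ocp}
Let $\kappa$ be inaccessible. If $T$ is classifiable and $T'$ is stable with OCP, then ${\cong_T}\leq_c{\cong_{T'}}$.
\end{corollary}

\begin{proof}
Let $(\A_i)_{i<\omega}$ and $p$ witness OCP, and suppose that $T'$ is superstable. Then $p$ does not fork over some finite set, and hence not over some $\A_i$. Since $p$ is orthogonal to $p\rest\A_i$, it is orthogonal to the non-forking extension of that type, which is $p$ itself. This is impossible for a non-algebraic type. So $T'$ is unsuperstable, and Corollary \ref{cor:main} applies.
\end{proof}

\noindent{\bf Remark.} Since $P$ contains all functions $\kappa\to2$, Theorem \ref{thm:iso} and Lemma \ref{lem:cont} also reduce equality on an $\omega$-club for such functions to $\cong_{T'}$. If $V=L$, that relation is $\Sigma^1_1$-complete by \cite{HKM20}. So we also recover the consequence, noted in \cite{HM}, that $\cong_{T'}$ is $\Sigma^1_1$-complete in $L$.

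\end{document}
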